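\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\Lap}{\mathrm{Lap}}
\newcommand{\tail}{\mathsf{tail}}
\newcommand{\heavy}{\mathrm{heavy}}
\newcommand{\suspect}{\mathrm{suspect}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\CS}{\texttt{CountSketch}}
\newcommand{\BCS}{\texttt{BCountSketch}}

\title{On the Robustness of \BCS:\\ A Short Proof without Differential Privacy}
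\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\BCS{} is a variant of \CS{} whose buckets are independent. Cohen, Lyu, Nelson, Sarl\'os, Shechner and Stemmer showed that, with a noisy estimator that charges each bucket at most $L$ times, $\widetilde O(k\sqrt L)$ buckets recover the $\ell_2$-heavy hitters of adaptively chosen inputs. Existing analyses prove that the estimator is differentially private and then apply a generalization theorem. We give a direct proof, built on one inequality about concave functions. It uses no outside results other than the inequalities of Markov, Bessel, Chernoff and Hoeffding. It also shows that $O(k\sqrt L\log(mn/\beta))$ buckets and pairwise independent hashing suffice for $m$ inputs in $\R^n$ and failure probability $\beta$.
\end{abstract}

\section{Introduction}

A randomized sketch draws its randomness once and reuses it on many inputs. Each output reveals something about that randomness, so the usual concentration bounds do not apply to an input that is chosen after earlier outputs are seen. This problem has been studied for statistical queries~\cite{DFHPRR,BNSSSU}, linear sketches~\cite{HW} and streaming algorithms~\cite{BJWY,HKMMS}.

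We consider it for the $\ell_2$-heavy hitters problem with parameter $k$, which \CS~\cite{CCF} solves on non-adaptive inputs. A sketch is initialized, and then in each of at most $m$ rounds:
\begin{itemize}
\item An analyst who has seen all earlier outputs picks a vector $\bv_q\in\R^n$.
\item An estimator reads the sketch of $\bv_q$ and must return $O(k)$ keys that include its heavy hitters.
\end{itemize}
The generic method of~\cite{HKMMS} achieves this with a sketch of size $\widetilde O(k^{1.5}\sqrt m)$. Cohen et al.~\cite{CLNSSS} reduced the size to $\widetilde O(k\sqrt m)$, using a sketch with independent buckets and estimators that run noisy threshold tests on the signs of the buckets. Their main theorem~\cite[Theorem~4.1]{CLNSSS} says more: it replaces $\sqrt m$ by the square root of a parameter $\lambda_Q$, which measures how often keys can be reported, or how often their status can change. For \CS{} and its variants, an attack of quadratic size is known~\cite{CNSS}.

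The proof in~\cite{CLNSSS} has three substantial ingredients: the privacy theorem for the fine-grained sparse vector technique~\cite{KMS}, the generalization theorem for differential privacy~\cite{DFHPRR,BNSSSU}, and a fourth-moment anti-concentration bound. We show that none of them is needed.

\subsection{Our Contributions}

\begin{enumerate}
\item We give a self-contained proof of the main theorem of~\cite{CLNSSS}, for both the threshold estimator and the stable estimator (Theorem~\ref{thm:main} and Corollary~\ref{cor:source}). The privacy and generalization theorems are replaced by Lemma~\ref{lem:leak} and a symmetrization step.

\item We bound the number of reported keys by Bessel's inequality. This replaces the anti-concentration argument, and needs only pairwise independence in place of $3$-wise and $5$-wise independence.

\item The proof works with less noise than~\cite{CLNSSS} prescribes. With less noise, two of the three logarithmic factors in the sketch size disappear.
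\end{enumerate}
The statement printed in~\cite{CLNSSS} needs two small corrections, one in the definition of $\lambda_Q$ and one in the pseudocode of the stable estimator. Remark~\ref{rem:fix} shows that it is false without them. We do not revisit the attacks or the extensions in that paper.

\subsubsection{Our analysis of the noisy tests}

Suppose that a transcript $y$ is generated from $N$ uniform signs $\bxi$. If an event has probability at most $p$ for each fixed transcript, then for the generated transcript it has probability at most $p\sum_y\max_{\bxi}P(y\mid\bxi)$. A constant relative deviation of a count has $p=e^{-\Omega(N)}$. So it is enough to bound the sum by $e^{cN}$ for a small constant $c$. There are two obstacles.

\paragraph{First obstacle.} The estimators run about $mn$ tests, and only the positive answers are limited by a budget. We maximize the likelihood over all of $\R^N$, with a quadratic penalty. Evaluating both possible answers at the maximizer for the \emph{negative} answer shows that negative answers cost nothing.

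\paragraph{Second obstacle.} A key lies in only a $\Theta(1/k)$ fraction of the buckets, and the transcript may reveal far more bits about the whole sketch than one key has buckets. We therefore treat one key at a time, and condition on all buckets that do not involve it.

\subsubsection{Alternative proofs and related ideas}

The simplest earlier route that we know goes through the target-charging technique of Cohen and Lyu~\cite{CL}, which shortens the privacy analysis of~\cite{KMS}; see also~\cite{FZ,Liu}. Cohen, Singhal and Stemmer~\cite{CSS} turn it into a general tool for robust sketches, with additive error of order $\sqrt L\log^{3/2}(\cdot)$. That route still uses a simulation argument, a tail bound on the number of data accesses, advanced composition and the generalization theorem. It does not address the anti-concentration step.

The sketch, the estimators, the first part of Lemma~\ref{lem:align} and the Markov bound on exhausted buckets are from~\cite{CLNSSS}. The logarithm of the sum above is the \emph{maximal leakage}, which Esposito, Gastpar and Issa~\cite{EGI} applied to adaptive data analysis. Measuring information relative to a ghost sample is due to Steinke and Zakynthinou~\cite{SZ}, and Hellstr\"om and Durisi~\cite{HD} did so for maximal leakage. The same sum is the Shtarkov sum of sequential prediction~\cite{Sht,LAR}, and our potential is the one behind follow-the-regularized-leader; compare the square-root regret bound in~\cite{RS}. Gribelyuk et al.~\cite{GLL} recently used a regularized learner inside a mechanism for adaptive data analysis, with generalization still derived from privacy. The steps that we have not seen elsewhere are the one-sided inequality~\eqref{eq:step} and its use one key at a time.

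\section{Preliminaries}

Throughout, $n\ge2$, $1\le k\le n$, and logarithms are natural. The indices $i\in[n]$ are called \emph{keys}. We write $\bv_{\tail[k]}$ for $\bv$ with its $k$ entries of largest magnitude set to zero.

\begin{definition}[heavy hitters]
Key $i$ is a \emph{heavy hitter} of $\bv$ if $v[i]^2>\frac1k\|\bv_{\tail[k]}\|_2^2$. An output $K\subseteq[n]$ is \emph{correct} if it contains every heavy hitter and $|K|=O(k)$.
\end{definition}

\subsection{\BCS}

A \emph{bucket} $\bmu\sim\calB$ is a random vector with entries $\mu[i]=h(i)s(i)$. The values $h(i)\in\{0,1\}$ are pairwise independent with mean $1/b$. The values $s(i)\in\{\pm1\}$ are pairwise independent and uniform, and $s$ is independent of $h$. The bucket \emph{contains} $i$ if $\mu[i]\ne0$. \BCS{} draws $d$ independent buckets $\bmu_1,\dots,\bmu_d$ and maps $\bv$ to $(\langle\bmu_t,\bv\rangle)_{t\in[d]}$. We put $\ell:=d/b$, the expected number of buckets that contain a given key.

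\subsection{Tail bounds}

The distribution $\Lap(\kappa)$ has density $e^{-|x|/\kappa}/(2\kappa)$, so it exceeds $x$ in magnitude with probability $e^{-x/\kappa}$. If $X$ is binomial with mean at most $u$ and $0<\epsilon\le1$, then $\Pr[|X-\E X|>\epsilon u]\le2e^{-\epsilon^2u/3}$ (Chernoff). If $\bxi\in\{\pm1\}^N$ is uniform and all $|w_t|\le1$, then $\Pr[|\sum_tw_t\xi_t|>x]\le2e^{-x^2/(2N)}$ (Hoeffding).

\section{Sign Alignment}

Fix constants $\frac12<\tau_a<\tau_b<1$, $C_a\ge(2\tau_a-1)^{-2}$ and $C_b^2\ge2/(1-\tau_b)$. The values in~\cite{CLNSSS}, namely $\tau_a=\frac{59}{60}$, $\tau_b=\frac{399}{400}$, $C_a=50$ and $C_b=30$, qualify. Set
\[
b:=C_b^2k,\qquad \gamma:=(\tau_b-\tau_a)/5,\qquad \alpha:=\gamma/5 .
\]
For a sign $\sigma\in\{+,-\}$, a bucket is \emph{aligned} with $(\bv,i,\sigma)$ if $\sigma\mu[i]\langle\bmu,\bv\rangle>0$. Define
\[
p^\sigma(\bv,i):=\Pr_{\bmu\sim\calB}\big[\sigma\mu[i]\langle\bmu,\bv\rangle>0\ \big|\ \mu[i]\ne0\big],
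\qquad p:=\max\{p^+,p^-\},
\]
\[
\heavy(\bv):=\{i:p(\bv,i)\ge\tau_b\},\qquad \suspect(\bv):=\{i:p(\bv,i)\ge\tau_a\}.
\]
Note that $p^++p^-\le1$. The following lemma is proved in Appendix~\ref{app:align}.

\begin{lemma}\label{lem:align}
For every $\bv$, the set $\heavy(\bv)$ contains all heavy hitters, and $|\suspect(\bv)|\le C_ab$. Hence every $K$ with $\heavy(\bv)\subseteq K\subseteq\suspect(\bv)$ is correct.
\end{lemma}

\section{Robust Estimators}

The estimators access the sketch through the \texttt{ThresholdMonitor} of~\cite{KMS}. Its parameters are an integer \emph{access limit} $L\ge1$ and noise scales $\kappa\ge\kappa'\ge0$. A bucket is \emph{active} as long as it has been charged fewer than $L$ times.

A \emph{test} on $(\bv,i)$ forms the estimates
\[
\hat p^\sigma:=(F^\sigma+Z+Z')/\ell ,
\]
where $F^\sigma$ is the number of active sketch buckets aligned with $(\bv,i,\sigma)$. It checks a condition $\hat p^\sigma\ge\tau$ or $\hat p^\sigma\le\tau$ for one specified sign. If the condition holds, it answers $\top$ and charges the buckets counted in $F^\sigma$. Otherwise it answers $\bot$. Each test draws fresh, independent $Z\sim\Lap(\kappa)$ and $B\sim\Lap(\kappa')$. It sets $Z'=\min\{B,\kappa/10\}$ for a condition with $\ge$, and $Z'=\max\{B,-\kappa/10\}$ for a condition with $\le$. We keep $Z'$ only to match~\cite{CLNSSS}; one may take $\kappa'=0$.

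\paragraph{The threshold estimator.} In round $q$, report key $i$ if one of the two tests $\hat p^+\ge\tau_m$ and $\hat p^-\ge\tau_m$ on $(\bv_q,i)$ answers $\top$. Here $\tau_m:=(\tau_a+\tau_b)/2$.

\paragraph{The stable estimator.} Maintain a set $K$, initially empty. In round $q$, perform the following two steps on $\bv_q$ and report $K$.
\begin{itemize}
\item \emph{Entry.} Add $i\notin K$ if one of the two tests $\hat p^+\ge\tau_b-\gamma$ and $\hat p^-\ge\tau_b-\gamma$ answers $\top$.
\item \emph{Exit.} For each $i\in K$, run a single test with the condition $\max\{\hat p^+,\hat p^-\}\le\tau_a+\gamma$. If it answers $\top$, remove $i$ and charge all active buckets that contain $i$.
\end{itemize}

\begin{definition}[$\lambda$-number]
Let $Q=(\bv_1,\bv_2,\dots)$ be the input sequence. For the threshold estimator, $\lambda_{Q,i}$ is the number of rounds with $i\in\suspect(\bv_q)$. For the stable estimator, call $i$ \emph{high} in round $q$ if $p(\bv_q,i)\ge\tau_b-2\gamma$ and \emph{low} if $p(\bv_q,i)\le\tau_a+2\gamma$. All keys start low, at $\bv_0=\boldsymbol 0$. Then $\lambda_{Q,i}$ is the \emph{flip number}: the number of changes between low and high, ignoring rounds in which $i$ is neither. In both cases
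\[
\lambda_Q:=\max\Big\{\max_i\lambda_{Q,i},\ \frac1{C_ab}\sum_i\lambda_{Q,i}\Big\}.
\]
\end{definition}

\begin{theorem}\label{thm:main}
Let $\beta\in(0,1)$ and $c_1:=\alpha/(1+C_a)$, and suppose that
\begin{equation}\label{eq:params}
\kappa\ge\frac{128}{\alpha^2}\sqrt L,\qquad d\ge\frac8\alpha\, b\,\kappa\log\frac{mn}\beta .
\end{equation}
Run either estimator against any adaptive analyst for at most $m$ rounds. With probability at least $1-\beta$ the following holds: if the resulting input sequence has $\lambda_Q\le c_1L$, then every output $K_q$ satisfies $\heavy(\bv_q)\subseteq K_q\subseteq\suspect(\bv_q)$, and so is correct.
\end{theorem}

The smallest permitted $\kappa$ gives $d=O(k\sqrt L\log(mn/\beta))$. By Lemma~\ref{lem:align} we always have $\lambda_Q\le2m$, so $L=O(m)$ handles every analyst. The larger noise of~\cite{CLNSSS} gives their theorem, with constants that do not depend on $\beta$.

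\begin{corollary}[{\cite[Theorem~4.1]{CLNSSS}}]\label{cor:source}
There are constants $C_1,C_2,C_3$ such that, with $\varepsilon=C_1/\sqrt L$, $\delta=C_2/(nmbL)$, $\kappa'=\frac1\varepsilon\log\frac1\delta$ and $\kappa=10\kappa'\log\kappa'$, the conclusion of Theorem~\ref{thm:main} holds whenever
\[
d\ge C_3\,b\sqrt L\,\log\big(L\log(mnbL)\big)\log(mnL)\log\frac{mn}\beta .
\]
\end{corollary}
\begin{proof}
Take $C_1=\alpha^2/13$ and $C_2=1$. Then $\kappa\ge10\kappa'\ge130\sqrt L/\alpha^2$. Since $b=O(n)$, we also have $\kappa=O\big(\sqrt L\log(mnL)\log(L\log(mnbL))\big)$. So \eqref{eq:params} holds for large enough $C_3$.
\end{proof}

\begin{remark}[two corrections]\label{rem:fix}
(i) In~\cite{CLNSSS}, $\lambda_Q$ is printed as the minimum of its two terms, although the proof there uses a bound on each. The maximum is necessary. If the unit vector $\boldsymbol e_1$ is queried $2L$ times, the minimum is $2L/(C_ab)$, which is below $c_1L$ for large $k$. Yet after $L$ reports, key $1$ has no active bucket.

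(ii) Our exit condition is the one that defines the stable estimator in~\cite[Section~3.2]{CLNSSS}. The pseudocode there (Algorithm~4) instead tests only the sign with which the key entered. On the inputs $\boldsymbol e_1,-\boldsymbol e_1$, that version drops key $1$ in the second round, although it is a heavy hitter.
\end{remark}

\section{Proofs for the robust threshold estimator}\label{sec:proofs}

Assume \eqref{eq:params} and fix the analyst's coins. The lemmas of this section apply to any execution of at most $r:=3mn$ single-sign tests, each chosen as a function of the earlier answers. A test may specify that $\top$ charges all active buckets containing its key; we use this in Section~\ref{sec:stable}. The \emph{transcript} is the sequence of answers.

\subsection{What the answers reveal}

\begin{lemma}\label{lem:leak}
Consider a procedure that asks at most $r$ questions about $\bxi\in\R^N$. The answer $y_j$ is $\top$ if $\langle\ba_j,\bxi\rangle+Z_j\ge w_j$ and $\bot$ otherwise, where the $Z_j\sim\Lap(\kappa)$ are independent. The earlier answers determine $\ba_j$, $w_j$ and when to stop. Suppose that $\sum_{j:\,y_j=\top}\|\ba_j\|_2^2\le NL$ for every complete transcript $y$. Then the probabilities $P(y\mid\bxi)$ of the complete transcripts satisfy
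\[
\sum_y\ \max_{\bxi\in\{\pm1\}^N}P(y\mid\bxi)\le e^{2N\sqrt L/\kappa}.
\]
\end{lemma}
\begin{proof}
The distribution function $G$ of $\Lap(\kappa)$ satisfies $(\log G)'=\frac1\kappa\min\{1,(1-G)/G\}$. So $\log G$, and by symmetry $\log(1-G)$, is concave and $\frac1\kappa$-Lipschitz. Question $j$ is answered $\top$ with probability $G(\langle\ba_j,\bxi\rangle-w_j)$. Hence $\log P(y\mid\bxi)$ is concave in $\bxi$ for every partial transcript $y$. Put $\eta:=\sqrt L/\kappa$ and
\[
\Phi_y(\bxi):=\log P(y\mid\bxi)-\eta\|\bxi\|_2^2,\qquad M(y):=\max_{\bxi\in\R^N}e^{\Phi_y(\bxi)} .
\]

Let $\ba$ be the vector of the question that follows $y$, and let $\bz$ maximize $\Phi_{y\bot}$. At distance $u$ from $\bz$, strong concavity gives $\Phi_{y\bot}(\bxi)\le\Phi_{y\bot}(\bz)-\eta u^2$. The difference $\Phi_{y\top}-\Phi_{y\bot}$ is $(2\|\ba\|_2/\kappa)$-Lipschitz, so
\[
\Phi_{y\top}(\bxi)\le\Phi_{y\top}(\bz)+\frac{2\|\ba\|_2}{\kappa}\,u-\eta u^2\le\Phi_{y\top}(\bz)+\frac{\|\ba\|_2^2}{\eta\kappa^2}.
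\]
Therefore
\begin{equation}\label{eq:step}
M(y\bot)+e^{-\|\ba\|_2^2/(\eta\kappa^2)}M(y\top)\ \le\ e^{\Phi_{y\bot}(\bz)}+e^{\Phi_{y\top}(\bz)}\ =\ e^{\Phi_y(\bz)}\ \le\ M(y).
\end{equation}

Apply \eqref{eq:step} repeatedly, starting from the empty transcript, where $M=1$. The factors along any complete transcript multiply to at least $e^{-NL/(\eta\kappa^2)}=e^{-\eta N}$. So $\sum_yM(y)\le e^{\eta N}$ over complete transcripts. Finally, $P(y\mid\bxi)\le e^{\eta N}M(y)$ for $\bxi\in\{\pm1\}^N$.
\end{proof}

\subsection{Concentration of the counts}

The answers before test $j$ determine, for \emph{every} vector $\bmu$ in the support of $\calB$, how often a bucket equal to $\bmu$ would have been charged. If test $j$ is on $(\bv,i)$, they thus determine the predicates
\[
f_j^\sigma(\bmu):=\mathbf 1\{\bmu\text{ is active at test $j$ and is aligned with }(\bv,i,\sigma)\},
\]
and the counts are $F_j^\sigma=\sum_tf_j^\sigma(\bmu_t)$. Write $f_j$ for the predicate of the tested sign. By the access limit,
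\begin{equation}\label{eq:budget}
\sum_{j:\,y_j=\top}f_j(\bmu)\le L\qquad\text{for every transcript $y$ and every $\bmu$.}
\end{equation}

\begin{lemma}\label{lem:counts}
Except with probability $8nr\,e^{-\alpha^2\ell/16}$, all tests $j$ and both signs $\sigma$ satisfy
\[
\big|F_j^\sigma-d\cdot\E_{\bmu\sim\calB}f_j^\sigma(\bmu)\big|\le2\alpha\ell .
\]
\end{lemma}
\begin{proof}
Fix the auxiliary noise $B$ of every test. Draw $2d$ independent buckets $\bx_{t,1},\bx_{t,-1}$ and $d$ uniform signs $\xi_t$. Use $\bmu_t:=\bx_{t,\xi_t}$ as the sketch, and let $\tilde F_j^\sigma:=\sum_tf_j^\sigma(\bx_{t,-\xi_t})$ be the counts on the unused buckets.

The unused buckets are independent of the transcript. Given the transcript, $\tilde F_j^\sigma$ is therefore binomial with mean $d\,\E f_j^\sigma\le\ell$. By Chernoff's bound, all $\tilde F_j^\sigma$ are within $\alpha\ell$ of their means, except with probability $4re^{-\alpha^2\ell/3}$.

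We now compare $F_j^\sigma$ with $\tilde F_j^\sigma$ for the tests on one key $i$. Let $U$ be the set of $t$ for which $\bx_{t,1}$ or $\bx_{t,-1}$ contains $i$. Its size $N$ is binomial with mean at most $2\ell$, so $N\le4\ell$ except with probability $2e^{-2\ell/3}$. Condition on $2d$ buckets with $N\le4\ell$ and on the signs outside $U$. The remaining signs $\bxi\in\{\pm1\}^U$ are uniform.

The count of any test $j$, on any key, is now $\langle\ba_j,\bxi\rangle$ plus a term determined by the earlier answers, where
\[
a_j[t]=\tfrac12\big(f_j(\bx_{t,1})-f_j(\bx_{t,-1})\big),\qquad\text{so that}\qquad a_j[t]^2\le\tfrac14\big(f_j(\bx_{t,1})+f_j(\bx_{t,-1})\big).
\]
By \eqref{eq:budget}, Lemma~\ref{lem:leak} applies. (For a condition with $\le$, negate $\ba_j$ and the symmetric noise $Z$.)

For a fixed transcript $y$, let $E_y$ be the set of $\bxi$ for which $|F_j^\sigma-\tilde F_j^\sigma|>\alpha\ell$ for some sign $\sigma$ and some test $j$ on key $i$. For such a test, only indices in $U$ contribute:
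\[
F_j^\sigma-\tilde F_j^\sigma=\sum_{t\in U}\xi_t\big(f_j^\sigma(\bx_{t,1})-f_j^\sigma(\bx_{t,-1})\big).
\]
Hoeffding's bound gives $2^{-N}|E_y|\le4re^{-\alpha^2\ell/8}$. For the actual transcript $Y$, Lemma~\ref{lem:leak} and \eqref{eq:params} then give
\[
\Pr[\bxi\in E_Y]=\sum_y2^{-N}\sum_{\bxi\in E_y}P(y\mid\bxi)\le4re^{-\alpha^2\ell/8}\cdot e^{8\ell\sqrt L/\kappa}\le4re^{-\alpha^2\ell/16}.
\]
Summing over the $n$ keys, the total failure probability is at most $(4r+2n+4nr)e^{-\alpha^2\ell/16}$, and $4r+2n\le4nr$.
\end{proof}

\subsection{Correctness}

\begin{lemma}\label{lem:acc}
With probability at least $1-\beta$, the following hold for every test $j$, on $(\bv,i)$ say, and both signs $\sigma$.
\begin{enumerate}
\item[(a)] $\hat p_j^\sigma\le p^\sigma(\bv,i)+\gamma$.
\item[(b)] If $\lambda_Q\le c_1L$, and each key $i'$ has received at most $\lambda_{Q,i'}$ answers $\top$ before test $j$, then $\hat p_j^\sigma\ge p^\sigma(\bv,i)-\gamma$.
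\end{enumerate}
\end{lemma}
\begin{proof}
Except with probability $2re^{-\alpha\ell/\kappa}$, every test has $|Z|,|Z'|\le\alpha\ell$. Combine this with Lemma~\ref{lem:counts}. Since $\alpha/\kappa\le\alpha^2/16$, the total failure probability is at most
\[
9nr\,e^{-\alpha\ell/\kappa}\le27mn^2\Big(\frac{\beta}{mn}\Big)^8\le\beta .
\]
Outside this failure event, $|\hat p_j^\sigma-b\,\E f_j^\sigma|\le4\alpha$ for all $j$ and $\sigma$. For a fresh bucket $\bmu\sim\calB$,
\[
0\le p^\sigma(\bv,i)-b\,\E f_j^\sigma\le\Pr_{\bmu}\big[\bmu\text{ is inactive at test }j\ \big|\ \mu[i]\ne0\big].
\]
The first inequality gives (a). In case (b), $\bmu$ has been charged at most $\sum_{i':\,\mu[i']\ne0}\lambda_{Q,i'}$ times. Given $\mu[i]\ne0$, this sum has mean at most
\[
\lambda_{Q,i}+\frac1b\sum_{i'}\lambda_{Q,i'}\le(1+C_a)\lambda_Q\le\alpha L .
\]
By Markov's inequality, $\bmu$ is inactive with conditional probability at most $\alpha$. Since $5\alpha=\gamma$, (b) follows.
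\end{proof}

Call test $j$ \emph{accurate} if $|\hat p_j^\sigma-p^\sigma(\bv,i)|\le\gamma$ for both signs.

\begin{proof}[Proof of Theorem~\ref{thm:main} for the threshold estimator]
Assume the event of Lemma~\ref{lem:acc} and $\lambda_Q\le c_1L$. An accurate test on $(\bv_q,i)$ with sign $\sigma$ answers $\top$ only if $p^\sigma(\bv_q,i)\ge\tau_m-\gamma\ge\tau_a$. This implies $i\in\suspect(\bv_q)$, and it holds for at most one sign, because $\tau_a>\frac12$. So as long as all tests have been accurate, each key $i$ has received at most $\lambda_{Q,i}$ answers $\top$, and by Lemma~\ref{lem:acc} the next test is accurate too.

By induction all tests are accurate, and only suspect keys are reported. A key in $\heavy(\bv_q)$ has a sign whose test gives $\hat p^\sigma\ge\tau_b-\gamma\ge\tau_m$, so it is reported.
\end{proof}

\section{Proof for the robust stable estimator}\label{sec:stable}

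The exit test involves both signs, so we first analyze an \emph{informed} estimator. Its exit test on $(\bv_q,i)$ checks only $\hat p^{\sigma^*}\le\tau_a+\gamma$, where $\sigma^*$ maximizes $p^\sigma(\bv_q,i)$, with ties broken towards $+$. Everything else, including the charging rule, is unchanged. The sign $\sigma^*$ is determined by the input, and hence by the earlier answers, so Section~\ref{sec:proofs} applies. Assume the event of Lemma~\ref{lem:acc} for the informed execution.

\paragraph{The informed estimator is correct.} Let $\lambda_Q\le c_1L$. For accurate tests on key $i$ in round $q$, with $p=p(\bv_q,i)$:
\begin{itemize}
\item If $i$ enters, then $p\ge\tau_b-2\gamma$, so $i$ is high. If both entry tests answer $\bot$, then $p<\tau_b$.
\item If $i$ exits, then $p\le\tau_a+2\gamma$, so $i$ is low. If the exit test answers $\bot$, then $p>\tau_a$.
\end{itemize}
The answers $\top$ on key $i$ alternate between entries and exits, starting with an entry. As long as all tests have been accurate, each of them therefore marks a new flip, and there are at most $\lambda_{Q,i}$ of them. By Lemma~\ref{lem:acc} and induction, all tests are accurate. A key in $K_q$ has just received $\bot$ on its exit test, so it is in $\suspect(\bv_q)$. A key outside $K_q$ has just exited or failed to enter, so it is not in $\heavy(\bv_q)$.

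\paragraph{The two estimators agree.} Run the actual estimator with the same buckets, noise and analyst. Since $p^{-\sigma^*}\le\frac12$, Lemma~\ref{lem:acc}(a) gives $\hat p^{-\sigma^*}\le\frac12+\gamma<\tau_a+\gamma$ at every exit test of the informed execution. The conditions $\hat p^{\sigma^*}\le\tau_a+\gamma$ and $\max\{\hat p^+,\hat p^-\}\le\tau_a+\gamma$ are then equivalent. By induction over the tests, the two executions are identical. This completes the proof of Theorem~\ref{thm:main}.\qed

\appendix

\section{Proof of Lemma~\ref{lem:align}}\label{app:align}

\paragraph{Heavy hitters are aligned.} Let $i$ be a heavy hitter, let $H$ be the set of the $k$ keys of largest magnitude, and condition on $\mu[i]\ne0$. With probability at least $1-k/b$, the bucket contains no key of $H\setminus\{i\}$. By pairwise independence, $R:=\sum_{i'\notin H\cup\{i\}}\mu[i']v[i']$ satisfies
\[
\E R^2\le\|\bv_{\tail[k]}\|_2^2/b<k\,v[i]^2/b .
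\]
By Markov's inequality, $|R|<|v[i]|$ with probability at least $1-k/b$. When both events occur, $\mu[i]\langle\bmu,\bv\rangle=v[i]+\mu[i]R$ has the sign of $v[i]$. So $p(\bv,i)\ge1-2k/b\ge\tau_b$.

\paragraph{Few keys are suspect.} We adapt the standard bound on the degree-one Fourier weight of a Boolean function~\cite{OD}. The random variables $\sqrt b\,\mu[i]$, for $i\in[n]$, are orthonormal. The variable $\varphi:=\operatorname{sgn}\langle\bmu,\bv\rangle$, with $\operatorname{sgn}0=0$, has inner product $(p^+(\bv,i)-p^-(\bv,i))/\sqrt b$ with the $i$th of them. Bessel's inequality gives
\[
\sum_{i\in[n]}\big(p^+(\bv,i)-p^-(\bv,i)\big)^2\le b\,\E\varphi^2\le b .
\]
Since $p^++p^-\le1$, each suspect key contributes at least $(2\tau_a-1)^2\ge1/C_a$ to this sum.\qed

\end{document}
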